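\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\lP}{\underline P}
\newcommand{\uP}{\overline P}
\newcommand{\lm}{\underline m}
\newcommand{\um}{\overline m}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the kernel representations\\
for derivatives of Stein solutions}
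\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a general univariate density, Rapin and Swan expressed the $n$th
derivative of the solution of a weighted first-order Stein equation as a
kernel integral of $h^{(n-1)}$, $h^{(n)}$ or $h^{(n+1)}$, where $h$ is the
test function, plus explicit pointwise corrections. We give a short proof of
their three representations. It rests on a commutation identity which is
trivial for constants, and so need only be checked for functions that vanish
at the point under consideration. For such functions it follows from Fubini's
theorem and the product rule, and no boundary term arises. The representations
are then a telescoping sum. No boundary condition is needed, and integrability
is assumed only for the highest derivative of $h$.

For the integrated Pearson family, we recover the cancellation of the
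corrections, the Mills ratio identities and the sharp envelopes by applying
the representations to a monomial solution.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Stein's method \cite{Ste86} bounds the distance between two probability laws
by means of a differential equation attached to one of them. The constants it
produces depend on how well the derivatives of the solution can be controlled.

The model case is a standard Gaussian variable $N$ with density $\varphi$. The
equation $f'(x)-xf(x)=h(x)-\E h(N)$ is solved by
\[
 f_h(x)=\frac1{\varphi(x)}\int_{-\infty}^x\bigl(h(v)-\E h(N)\bigr)\varphi(v)\,dv,
\]
and for $n\ge1$ one has, in supremum norm,
\begin{equation}\label{eq:gauss}
 \|f_h^{(n)}\|\le\min\left\{2\|h^{(n-1)}\|,\
 \frac{\Gamma(\frac{n+1}2)}{\sqrt2\,\Gamma(\frac n2+1)}\|h^{(n)}\|,\
 \frac{\|h^{(n+1)}\|}{n+1}\right\}.
\end{equation}
These three bounds are found in \cite{Dal08}, \cite{Gau16} and \cite{GR96}
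respectively, and their optimality is discussed in \cite{Gau24}. The last two
come from the Ornstein--Uhlenbeck semigroup. Daly obtained the first from an
integral formula for $f_h^{(n)}$ that involves derivatives of the Mills ratio.

For other targets, D\"obler, Gaunt and Vollmer \cite{DGV17} reach derivatives
of all orders by differentiating the Stein equation repeatedly. Kernel
formulas of low order for the Gamma law appear in \cite{BRSS26}, and Mills
ratio bounds for symmetric potentials in \cite{Eic26}. The general result is
due to Rapin and Swan \cite[Theorem~2.16]{RS26}. For a general density and
weight, they write $f_h^{(n)}$ in three ways, one for each term of
\eqref{eq:gauss}, as a kernel integral plus pointwise corrections.

Their argument moves through a two-index array of kernels. One move is an
integration by parts. It is proved under boundary conditions, by applying the
inverse Stein operator to the kernel and using a covariance identity from
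\cite{ERS20}. The other move is a differentiation, proved with a product rule
for Stein operators. Each move creates a correction term. A recursion between
the kernel means relates these terms, which are collected along staircase
paths in the array; see \cite[Lemmas~2.10, 2.11 and~2.15]{RS26}.

\paragraph{Contributions.}
We prove the theorem of Rapin and Swan, in full generality, without computing
the corrections of the individual moves. Let $\cK^{i,j}$ be the integral
operator attached to the entry $(i,j)$ of their array. The proof is based on
the identity
\begin{equation}\label{eq:intro}
 (\cK^{i,j}g)'=\cK^{i+1,j+1}g'+(\cK^{i,j}1)'\,g .
\end{equation}
It is linear in $g$ and is a tautology when $g$ is constant. To check it at a
point $x$, we may therefore suppose that $g(x)=0$. All the terms produced at
$x$ by differentiating or by integrating by parts are multiples of $g(x)$, so
none is left. Iterating \eqref{eq:intro} gives the correction sums directly in
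their final form. The whole proof is in Appendix~\ref{app:A}. It uses only
Fubini's theorem and elementary differentiation: the covariance identity, the
boundary conditions, the recursion for the means and the comparison of paths
are not needed.

We also shorten the principal application of the theorem, to the integrated
Pearson family. In \cite[Section~3.3]{RS26}, the cancellation of the
corrections and the Mills ratio identities are derived from three-term
recursions for the iterated tails, which in turn require an analysis of the
density at the ends of its support. Here they follow from the fact that
$x^{r-1}$ is the Stein solution for a polynomial test function of degree at
most $r$. We do not revisit the maximization of the diagonal envelope or the
approximation results of \cite{RS26}.

\begin{remark}
The kernels and the formulas of Theorem~\ref{thm:main} and
Section~\ref{sec:cons} are those of \cite{RS26}; our contribution lies in the
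proofs. Identity \eqref{eq:intro} can be recovered by combining the three
lemmas cited above, and the point is that it is easier to prove directly.
Subtracting $g(x)$ and applying Fubini's theorem is the first-order case of
Peano's kernel argument \cite[Section~3.7]{Dav63}. Centred integrands also
occur in \cite{RS26}, as a way of rewriting the final formulas. Relations that
commute a derivative with an operator are familiar for Markov semigroups
\cite{BJ14}, and are used to obtain Stein factors in \cite{CD19,DGV17}. That
Pearson Stein operators preserve polynomials is classical; see
\cite{DZ91,Sch01,AP15}.
\end{remark}

\subsection*{Outline of the paper}

Section~\ref{sec:rep} states the commutation identity and the three
representations. Section~\ref{sec:cons} treats the one-term case and the
integrated Pearson family. The proofs are in Appendices~\ref{app:A}
and~\ref{app:B}.

\section{Representations of the derivatives}\label{sec:rep}

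\subsection{Notations}

Let $Z$ be a real random variable with density $p$, and let $w$ be a weight.
We work under the standing assumptions of \cite{RS26}.

\begin{assumption}
The set $\cI=\{p>0\}$ is an interval $(l,u)$, possibly unbounded, with
finitely many points removed. On $\cI$, the weight $w$ does not vanish, and
$p$ and $wp$ are locally absolutely continuous.
\end{assumption}

For $h\in L^1(p)$, the canonical solution of the Stein equation
$(wpf)'/p=h-\E h(Z)$ is
\begin{equation}\label{eq:solution}
 f_h(x)=\frac1{w(x)p(x)}\int_l^x\bigl(h(v)-\E h(Z)\bigr)p(v)\,dv,
 \qquad x\in\cI .
\end{equation}
The iterated tails are given by $\lP_0=\uP_0=p$ and
\[
 \lP_{j+1}(x)=\int_l^x\lP_j(v)\,dv,\qquad
 \uP_{j+1}(x)=\int_x^u\uP_j(v)\,dv .
\]
For $j\ge1$ these equal $\E(x-Z)_+^j/j!$ and $\E(Z-x)_+^j/j!$, so both are
finite exactly when $\E|Z|^j<\infty$. The weighted Mills ratios are
\[
 \lm=\frac{\lP_1}{wp},\qquad \um=\frac{\uP_1}{wp},
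 \qquad\text{so that}\qquad (\lm+\um)\,p=\frac1w .
\]
When a function is said to be $s\ge2$ times differentiable at $x$, its first
$s-1$ derivatives are understood to exist near $x$.

\subsection{The kernel operators}

For $i,j\ge0$ and $x,v\in\cI$, the kernels of \cite{RS26} are
\[
 K^{i,j}(x,v)=\frac{(-1)^j\,\um^{(i)}(x)\lP_j(v)\mathbf 1_{\{v\le x\}}
 -\lm^{(i)}(x)\uP_j(v)\mathbf 1_{\{v>x\}}}{p(v)} .
\]
Let $\cL_j$ be the space of measurable functions $g$ such that
$\int_l^x\lP_j|g|+\int_x^u\uP_j|g|$ is finite for every $x\in(l,u)$. Thus
$\cL_0=L^1(p)$, and $1\in\cL_j$ if and only if $\E|Z|^j<\infty$. For
$g\in\cL_j$ we write
\begin{equation}\label{eq:operator}
 \cK^{i,j}g(x):=\E\bigl[K^{i,j}(x,Z)g(Z)\bigr]
 =(-1)^j\,\um^{(i)}(x)\int_l^x\lP_j\,g\;-\;\lm^{(i)}(x)\int_x^u\uP_j\,g .
\end{equation}
The kernel means are
\begin{equation}\label{eq:means}
 M^{i,j}:=\cK^{i,j}1=(-1)^j\,\um^{(i)}\lP_{j+1}-\lm^{(i)}\uP_{j+1}.
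\end{equation}
Splitting $\E h(Z)$ at $x$ in \eqref{eq:solution} shows that
\begin{equation}\label{eq:start}
 f_h=\cK^{0,0}h .
\end{equation}

\begin{lemma}[Commutation]\label{lem:comm}
Let $i,j\ge0$ and $\E|Z|^j<\infty$. Let $g$ be locally absolutely continuous
on $(l,u)$, with $g'\in\cL_{j+1}$. Then $g\in\cL_j$, and
\begin{align}
 \cK^{i,j}g&=\cK^{i,j+1}g'+M^{i,j}g,\label{eq:shift}\\
 (\cK^{i,j}g)'&=\cK^{i+1,j+1}g'+(M^{i,j})'g\label{eq:comm}
\end{align}
at every point of $\cI$ where $\lm$ and $\um$ are $i$ times, respectively
$i+1$ times, differentiable.
\end{lemma}

Identity \eqref{eq:shift} is \cite[Lemma~2.10]{RS26} without its boundary
conditions, and \eqref{eq:comm} is \eqref{eq:intro}.

\subsection{From the commutation identity to the representations}

\begin{definition}
A test function $h$ satisfies $(H_0)$ if $h\in L^1(p)$. For $k\ge1$, it
satisfies $(H_k)$ if $\E|Z|^{k-1}<\infty$, the derivative $h^{(k-1)}$ exists
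and is locally absolutely continuous on $(l,u)$, and $h^{(k)}\in\cL_k$.

Given $n\ge1$, a point $x\in\cI$ is \emph{regular} if $\lm$ and $\um$ are $n$
times differentiable at $x$ and $h$ is $n-1$ times differentiable at $x$. When
$n=1$, the condition on $h$ means that $x$ is a Lebesgue point of $h$.
\end{definition}

By the first assertion of Lemma~\ref{lem:comm}, $(H_k)$ implies $(H_{k-1})$.

\begin{theorem}[{\cite[Theorem~2.16]{RS26}}]\label{thm:main}
Let $n\ge1$. Under $(H_{n-1})$, $(H_n)$ and $(H_{n+1})$ respectively, the
following identities hold at every regular point, empty sums being zero:
\begin{align}
 f_h^{(n)}&=\cK^{n,n-1}h^{(n-1)}-M^{1,0}h^{(n-1)}\notag\\
 &\qquad+\sum_{r=0}^{n-2}\Bigl[(M^{r+1,r}-M^{1,0})'h^{(r)}\Bigr]^{(n-2-r)},
 \label{eq:lower}\\
 f_h^{(n)}&=\cK^{n,n}h^{(n)}+(M^{n,n-1}-M^{1,0})h^{(n-1)}\notag\\
 &\qquad+\sum_{r=0}^{n-2}\Bigl[(M^{r+1,r}-M^{1,0})'h^{(r)}\Bigr]^{(n-2-r)},
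 \label{eq:diag}\\
 f_h^{(n)}&=\cK^{n,n+1}h^{(n+1)}+M^{n,n}h^{(n)}
 +\sum_{r=0}^{n-1}\Bigl[(M^{r,r})'h^{(r)}\Bigr]^{(n-1-r)}.
 \label{eq:upper}
\end{align}
In particular, they hold almost everywhere on $\cI$ if $\lm^{(n-1)}$ and
$\um^{(n-1)}$ are locally absolutely continuous.
\end{theorem}

\begin{remark}
The hypotheses of \cite{RS26} imply ours. They include the finiteness of the
tails, the regularity of $h$ and the integrability in $(H_k)$, together with
boundary limits and the local absolute continuity of $\lm^{(n)}$ and
$\um^{(n)}$. Under those hypotheses, \eqref{eq:diag} and \eqref{eq:upper} thus
hold at every point of $\cI$, and \eqref{eq:lower} holds at every point where
$h$ is $n-1$ times differentiable.
\end{remark}

\section{Consequences}\label{sec:cons}

\subsection{One-term representations}

At order zero, $M^{0,0}=0$, so \eqref{eq:start} and \eqref{eq:shift} give
$f_h=\cK^{0,0}h=\cK^{0,1}h'$ under $(H_1)$. At higher orders we recover
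\cite[Corollary~2.17]{RS26}.

\begin{corollary}\label{cor:closed}
Let $n\ge1$ and $\E|Z|^{n-1}<\infty$. Suppose that $\lm$ and $\um$ are $n$
times differentiable on $\cI$, and that $M^{r,r}\equiv0$ for $0\le r<n$. Then
$M^{r,r-1}=-1/w$ for $1\le r\le n$, and at regular points
\begin{align}
 f_h^{(n)}(x)&=\E\bigl[K^{n,n-1}(x,Z)\bigl(h^{(n-1)}(Z)-h^{(n-1)}(x)\bigr)\bigr]
 &&\text{under }(H_{n-1}),\label{eq:c-lower}\\
 f_h^{(n)}(x)&=\E\bigl[K^{n,n}(x,Z)h^{(n)}(Z)\bigr]
 &&\text{under }(H_n).\label{eq:c-diag}
\end{align}
If $(H_{n+1})$ holds and also $M^{n,n}\equiv0$, then
\begin{equation}\label{eq:c-upper}
 f_h^{(n)}(x)=\E\bigl[K^{n,n+1}(x,Z)h^{(n+1)}(Z)\bigr].
\end{equation}
\end{corollary}

\subsection{The integrated Pearson family}

Suppose that $Z$ has a finite mean $\mu$. Its Stein kernel $\tau$ is the
positive function on $\cI$ defined by
\begin{equation}\label{eq:tau}
 \tau(x)p(x)=\int_l^x(\mu-v)p(v)\,dv=\int_x^u(v-\mu)p(v)\,dv .
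\end{equation}
The law of $Z$ is called \emph{integrated Pearson} when
$\tau(x)=\kappa_2x^2+\kappa_1x+\kappa_0$ on $\cI$. We assume this from now on,
take $w=\tau$, and put $q_r=r\bigl(1-(r-1)\kappa_2\bigr)$. The next statement
contains \cite[Theorem~3.29 and Proposition~3.31]{RS26}.

\begin{theorem}\label{thm:pearson}
Let $n\ge1$ and $\E|Z|^n<\infty$. For $1\le r\le n$, we have $q_r>0$,
\begin{equation}\label{eq:p-means}
 M^{r,r}=0,\qquad M^{r,r-1}=-\frac1\tau,\qquad M^{r-1,r}=-\frac1{q_r},
\end{equation}
and
\begin{equation}\label{eq:p-mills}
 \lm^{(r)}=\frac{q_1\cdots q_r}{\tau^{r+1}p}\,\lP_{r+1},\qquad
 (-1)^r\,\um^{(r)}=\frac{q_1\cdots q_r}{\tau^{r+1}p}\,\uP_{r+1}.
\end{equation}
In particular, \eqref{eq:c-lower}--\eqref{eq:c-upper} hold under $(H_{n-1})$,
$(H_n)$ and $(H_{n+1})$ respectively.
\end{theorem}

The envelopes of \cite[Corollary~3.37]{RS26} follow. Write $\|g\|$ for the
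essential supremum of $|g|$ on $(l,u)$, and $\osc(g)$ for the essential
supremum of $g$ minus its essential infimum. For $k\ge1$, a seminorm of
$h^{(k)}$ is taken to be infinite unless $h^{(k-1)}$ is locally absolutely
continuous.

\begin{corollary}\label{cor:envelopes}
Let $n\ge1$ and $\E|Z|^n<\infty$. At regular points,
\[
 |f_h^{(n)}|\le\min\left\{\frac{\osc(h^{(n-1)})}{\tau},\ \
 \frac{2q_1\cdots q_n\,\lP_{n+1}\uP_{n+1}}{\tau^{n+1}p}\,\|h^{(n)}\|,\ \
 \frac{\|h^{(n+1)}\|}{q_{n+1}}\right\},
\]
where the last term is included only if $\E|Z|^{n+1}<\infty$. Each of the
three coefficients is the best possible at every point of $\cI$.
\end{corollary}

\appendix

\section{Proofs from Section~\ref{sec:rep}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
All the assertions are linear in $g$, and they hold for constants because
$1\in\cL_j$ and $M^{i,j}=\cK^{i,j}1$. So fix $x$ and assume that $g(x)=0$.
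Then $g(v)=\int_x^vg'$, and Fubini's theorem gives
\[
 \int_l^x\lP_j\,g=-\int_l^x\lP_{j+1}\,g',\qquad
 \int_x^u\uP_j\,g=\int_x^u\uP_{j+1}\,g' .
\]
The double integrals converge absolutely because $g'\in\cL_{j+1}$. This proves
that $g\in\cL_j$, and it proves \eqref{eq:shift} at $x$. Next, the integrands
in \eqref{eq:operator} are continuous at $x\in\cI$ and vanish there, so both
integrals have derivative zero at $x$. Only the Mills ratios contribute to the
product rule, and
\[
 (\cK^{i,j}g)'(x)=\cK^{i+1,j}g(x)=\cK^{i+1,j+1}g'(x).
\]
This is \eqref{eq:comm} at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\in\{0,1\}$ and $s=n-d$. Assume $(H_s)$, and put
\[
 T_r\,g=\cK^{r+d,r}g+d\,\frac gw .
\]
Then $f_h^{(d)}=T_0h$. For $d=0$ this is \eqref{eq:start}. For $d=1$ it is the
derivative of \eqref{eq:start}, since $(\lm+\um)p=1/w$. The choice $h=1$, for
which $f_h=0$, shows that $M^{1,0}=-1/w$.

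By \eqref{eq:comm}, and the product rule for $g/w$,
\begin{equation}\label{eq:step}
 \bigl(T_r\,h^{(r)}\bigr)'-T_{r+1}\,h^{(r+1)}=(T_r1)'\,h^{(r)},
 \qquad 0\le r<s .
\end{equation}
Differentiate \eqref{eq:step} $s-1-r$ times and sum over $r$. The left-hand
side telescopes, and we obtain
\begin{equation}\label{eq:telescope}
 f_h^{(n)}=T_s\,h^{(s)}+\sum_{r=0}^{s-1}\bigl[(T_r1)'\,h^{(r)}\bigr]^{(s-1-r)} .
\end{equation}
For $d=1$ we have $T_r1=M^{r+1,r}-M^{1,0}$, and \eqref{eq:telescope} is
\eqref{eq:lower}. Applying \eqref{eq:shift} to its term
$\cK^{n,n-1}h^{(n-1)}$ gives \eqref{eq:diag}. For $d=0$ we have
$T_r1=M^{r,r}$, and applying \eqref{eq:shift} to the term $\cK^{n,n}h^{(n)}$
of \eqref{eq:telescope} gives \eqref{eq:upper}.

It remains to see that these derivatives exist at a regular point $x$. Since
$\lP_1=1-\uP_1=\lm/(\lm+\um)$, the tails of index at least one are $n$ times
differentiable at $x$, and $1/w=(\lm+\um)\lP_1'$ is $n-1$ times
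differentiable. By \eqref{eq:means}, $T_r1$ is therefore $s-r$ times
differentiable at $x$, so the right-hand side of \eqref{eq:step} is $s-1-r$
times differentiable there. Moreover, \eqref{eq:step} holds at $x$ when
$r=s-1$ and near $x$ when $r<s-1$; likewise $f_h^{(d)}=T_0h$ holds at $x$, and
near $x$ when $s\ge1$. By downward induction on $r$, the function $T_rh^{(r)}$
is $s-r$ times differentiable at $x$, as required.

Finally, almost every point is regular when $\lm^{(n-1)}$ and $\um^{(n-1)}$
are locally absolutely continuous, by Lebesgue's differentiation theorem.
\end{proof}

\section{Proofs from Section~\ref{sec:cons}}\label{app:B}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Differentiating \eqref{eq:means} gives
$0=(M^{r,r})'=M^{r+1,r}-M^{r,r-1}$ for $1\le r<n$. Hence
$M^{r,r-1}=M^{1,0}=-1/w$ for $1\le r\le n$, and all the sums in
Theorem~\ref{thm:main} vanish. So do the remaining corrections in
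\eqref{eq:diag} and, if $M^{n,n}=0$, in \eqref{eq:upper}. The one left in
\eqref{eq:lower} equals $-\E[K^{n,n-1}(x,Z)]\,h^{(n-1)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pearson}]
Let $F$ be the function defined on $(l,u)$ by the integrals in \eqref{eq:tau}.
On $\cI$ it solves $F'=(\mu-x)F/\tau$, so $p=F/\tau$ and the Mills ratios are
smooth there. Fix $1\le r\le n$ and set
\[
 \phi(x)=x^{r-1},\qquad h=\tau\phi'+(\mu-x)\phi .
\]
The polynomial $h$ has degree at most $r$ and $h^{(r)}=-(r-1)!\,q_r$, so it
satisfies $(H_r)$. We have $(F\phi)'=hp$ almost everywhere, and $F\phi$ tends
to zero at $l$ and $u$. This is clear at a finite endpoint. At an infinite
one, \eqref{eq:tau} gives
\[
 |F(x)\phi(x)|\le\E\bigl[|Z|^{r-1}|Z-\mu|\,\mathbf 1_{\{|Z|\ge|x|\}}\bigr]
 \longrightarrow0 .
\]
Hence $\E h(Z)=0$ and $f_h=\phi$.

Suppose that $M^{j,j}=0$ for $j<r$, which is true when $r=1$. Apply
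\eqref{eq:c-upper} at order $r-1$ (that is, $f_h=\cK^{0,1}h'$ if $r=1$) and
\eqref{eq:c-diag} at order $r$. After division by $(r-1)!$, they read
\[
 1=-q_rM^{r-1,r},\qquad 0=-q_rM^{r,r}.
\]
Thus $q_r\ne0$, $M^{r-1,r}=-1/q_r$ and $M^{r,r}=0$. Induction on $r$ and
Corollary~\ref{cor:closed} give \eqref{eq:p-means} and the three
representations.

By \eqref{eq:means}, the identity $M^{r,r}=0$ says that
\[
 \lm^{(r)}=\gamma_r\lP_{r+1},\qquad (-1)^r\,\um^{(r)}=\gamma_r\uP_{r+1}
\]
for some function $\gamma_r$, with $\gamma_0=1/(\tau p)$. Put
$W_r=\lP_r\uP_{r+1}+\uP_r\lP_{r+1}>0$. The other two identities in
\eqref{eq:p-means} become
\[
 \gamma_rW_r=\frac1\tau,\qquad \gamma_{r-1}W_r=\frac1{q_r}.
\]
The first shows that every $\gamma_r$ is positive, and the second then shows
that $q_r>0$. Their ratio gives $\gamma_r=q_r\gamma_{r-1}/\tau$, which proves
\eqref{eq:p-mills}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:envelopes}]
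When $\E|Z|^k<\infty$, a bounded $h^{(k)}$ lies in $\cL_k$, so the
corresponding representation applies. By \eqref{eq:p-mills}, the kernels
$K^{n,n-1}$ and $K^{n,n+1}$ are nonpositive. By \eqref{eq:p-means}, used with
$r=n$ and $r=n+1$, their absolute means are $1/\tau$ and $1/q_{n+1}$. The
absolute mean of $K^{n,n}$ is $2\gamma_n\lP_{n+1}\uP_{n+1}$. The bounds now
follow from \eqref{eq:c-lower}--\eqref{eq:c-upper}.

Fix $x\in\cI$. The second bound is attained at $x$ when
$h^{(n)}=\sgn K^{n,n}(x,\cdot)$, and the third when $h^{(n+1)}=1$. The first
is approached by taking $h^{(n-1)}(v)=\min\{1,|v-x|/\varepsilon\}$ and letting
$\varepsilon\downarrow0$.
\end{proof}

\end{document}
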